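\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\res}{Res}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\ii{{\mathrm i}}
\def\cC{\mathcal{C}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\YR{Y_{\mathrm{right}}}
\def\YL{Y_{\mathrm{left}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Stokes matrices of the 2D Toda Frobenius manifold]
{The Stokes matrices of the 2D Toda Dubrovin--Frobenius manifold: \\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carlet and Hern\'andez Iglesias on the Stokes matrices of the infinite-dimensional 2D Toda Dubrovin--Frobenius manifold. We first write their weak solutions of the Dubrovin equation as integrals along a path made of two rays and a circular arc. The equation then holds because a one-form is exact, and the monodromy is found by counting the turns of the arc. Next, we show by a passage to polar coordinates that these integrals are the Borel sums of the required formal solutions. The Stokes matrices follow, with no use of hypergeometric functions, Bessel functions or resurgent analysis.
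\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Dubrovin--Frobenius manifold~\cite{Dub96} carries a linear differential equation in an auxiliary variable $\zeta$, the Dubrovin equation, which has a regular singularity at $\zeta=0$ and an irregular one at $\zeta=\infty$. In the semisimple finite-dimensional case, the Stokes matrices at infinity are among the data from which the manifold can be reconstructed~\cite{Dub99}.

In~\cite{CDM11} Carlet, Dubrovin and Mertens attached an infinite-dimensional Dubrovin--Frobenius manifold $M_0$ to the dispersionless 2D Toda hierarchy. Further examples were found later, see for instance~\cite{WZ14, MWZ20}. The Dubrovin equation of $M_0$ was solved near $\zeta=0$ in~\cite{CM15}, and its irregular singularity was investigated by Carlet and Hern\'andez Iglesias in~\cite{CH22}. Their main result, \cite[Theorems 7.10 and 7.11]{CH22}, concerns a two-dimensional locus of special points in $M_0$. It provides two families of weak solutions, indexed by a circle, with the same formal asymptotics in opposite half-planes, and it determines the Stokes matrices between them.

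The proof in~\cite{CH22}, which is the only one we know, starts from the formal solutions. Their coefficients are computed in closed form, and their Borel transforms are recognized as Gauss hypergeometric functions. A tabulated Laplace transform turns these into the Bessel functions $K_m$, whose recurrences give the Dubrovin equation. The monodromy comes from the logarithmic connection formula for ${}_2F_1$, or alternatively from the continuation formulas for $K_m$. One could begin directly with the Bessel functions, but the asymptotics and the Stokes constant would then be quoted from the tables.

In this paper we prove the theorem without any of these inputs. The integral solutions of~\cite{CH22} are taken over the unit circle, because in general the integrand is defined only near that circle. In the setting of the theorem, however, the integrand is holomorphic on all of $\C^*$, so we may integrate it from $0$ to $\infty$ instead. Our path consists of two rays joined by an arc. Passing from a critical point $p$ of the superpotential to the opposite one changes the arc by one full turn, and taking $\zeta$ once around the origin changes it by two. This accounts for the entry $-2$ of the Stokes matrices. A Gaussian integral then gives the asymptotics and shows that our solutions are exactly those of~\cite{CH22}. All test vectors are treated at once, and the coefficients of the formal solutions are never evaluated. From~\cite{CH22} we take only the definitions.

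The techniques are classical, and our contribution is to apply them to this theorem. Paths of this kind are used for Bessel functions in~\cite[\S6.22]{Wat44}. In finite dimensions it is standard to read Stokes matrices from the cycles of oscillatory integrals; see~\cite[\S2]{Ued05} for Givental's integrals for projective spaces, and~\cite{IT13} for orbifold projective lines. Our exponent is a rescaling of the mirror superpotential of $\mathbb{P}^1$, whose Stokes matrix is known from~\cite{Dub99, Guz99}. The treatment of saddle point integrals as Laplace transforms is developed in~\cite{Pha83}, and a general Borel summability theorem in one dimension, with Bessel functions among the examples, is proved in~\cite{FF25}. We replace that theorem by Poisson's device for the Gaussian integral. The circular mean that it produces is a form of Abel's half-order integral, and is also used as a Borel transform in~\cite[\S4.1]{Zha26}.

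\subsection*{Organization of the paper}

Section~\ref{sec:setting} contains the definitions. In Section~\ref{sec:integral} we construct the solutions and find their monodromy. In Section~\ref{sec:borel} we identify them with the Borel sums and obtain their asymptotics. In Section~\ref{sec:stokes} we state and prove the main theorem, first for pairs of solutions and then for the whole families.

\section{The 2D Toda Dubrovin--Frobenius manifold at a special point}
\label{sec:setting}

In this section, we collect the objects from~\cite{CDM11, CM15, CH22} that enter the main theorem.

\subsection{The operators $\cU$ and $\cV$}

A point of $M_0$ is a pair of superpotentials $(\lambda,\bar\lambda)$. The special points are
\begin{equation*}
\lambda(z)=z-v-\frac qz,\qquad \bar\lambda(z)=v+\frac qz,\qquad q=e^u,\quad |q|\neq1 .
\end{equation*}
The theorem is stated in~\cite{CH22} for $|q|<1$; we will only use $q\neq0$.

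A tangent vector is a triple $\hat X=(X(z),X_v,X_u)$, where $X(z)=\sum_m X_mz^m$ is holomorphic near the unit circle $S^1$ and $X_v,X_u\in\C$. We write $X_{\geq1}=\sum_{m\geq1}X_mz^m$. At a special point, multiplication by the Euler vector field and the grading operator are
\begin{equation}\label{eq:UV}
\cU\hat X=v\hat X+\Big(\frac{2q}{z}X+2qX_u,\ 2qX_1,\ 2X_v\Big),\qquad
\cV\hat X=-\frac12\hat X+\big(zX',\,0,\,X_u\big).
\end{equation}

\subsection{Dubrovin equation and weak solutions}

We call $\hat X$ a \emph{test vector} if $X(z)$ is a Laurent polynomial. Both operators preserve test vectors. A \emph{weak solution} of the Dubrovin equation is a linear functional $\xi(\zeta)$ on test vectors such that
\begin{equation}\label{eq:dub}
\partial_\zeta\langle\xi,\hat X\rangle=\big\langle\xi,(\cU-\zeta^{-1}\cV)\hat X\big\rangle
\end{equation}
for every test vector $\hat X$. From now on $\hat X$ is always a test vector. Holomorphy, asymptotic expansions and Borel sums of functionals are understood after pairing with each $\hat X$.

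\subsection{Formal solutions}

For $p\in S^1$ put $a=q/p^2$ and $\sigma=1+a$. The combination $\lambda_\sigma=\sigma\bar\lambda+(\sigma-1)\lambda$ and its differential along $M_0$ at fixed $\sigma$ are
\begin{equation}\label{eq:f}
\lambda_\sigma(z)=az+v+\frac qz,\qquad
f_{\hat X}(z):=\langle d\lambda_\sigma(z),\hat X\rangle=aX+X_{\geq1}+X_v+\frac qzX_u .
\end{equation}
The critical points of $\lambda_\sigma$ are $\pm p$, and the critical value $u_p=v+2q/p$ is the canonical coordinate indexed by $p$. The formal solutions of~\cite[\S7.2]{CH22} are defined by
\begin{equation}\label{eq:formal}
\langle dy_p^{\mathrm{formal}}(\zeta),\hat X\rangle
=e^{\zeta u_p}\sum_{k\geq0}\frac{\zeta^{-k}}{2\Gamma(\frac12-k)}\,
\res_{z=p}\frac{f_{\hat X}(z)}{(\lambda_\sigma(z)-u_p)^{k+1/2}}\frac{dz}{z}.
\end{equation}

To specify branches, we fix $\arg q$ and let $\zeta$ and $p$ vary on the universal covers of $\C^*$ and $S^1$. Their arguments are thus real numbers, which determine $\zeta^{1/2}$ and $(q/p)^{1/2}$. We set
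\begin{equation}\label{eq:x}
x=e^{\pi\ii}\,\frac{q\zeta}{p},\qquad\text{so that}\qquad
\arg x=\arg\zeta+\theta_0,\quad \theta_0=\pi+\arg q-\arg p .
\end{equation}
In~\eqref{eq:formal} we take the root $(\lambda_\sigma-u_p)^{1/2}=c\,(z-p)/p+\cdots$ with $c=-(q/p)^{1/2}$. Then
\begin{equation}\label{eq:c}
x=-c^2\zeta,\qquad \frac{\zeta^{1/2}}{2\pi\ii}=\frac{x^{1/2}}{2\pi c}.
\end{equation}
The other root would change all the formal solutions and their Borel sums by a common sign, with no effect on the Stokes matrices.

\section{Integral solutions and their monodromy}
\label{sec:integral}

In this section, we integrate the one-form
\begin{equation*}
\Omega_{\hat X}=e^{\zeta\lambda_\sigma(z)}f_{\hat X}(z)\frac{dz}{z}.
\end{equation*}
It is holomorphic on $\C^*$, and it depends on $p$ and $\zeta$ only through the complex numbers $p^2$ and $\zeta$.

\subsection{Integral solutions}

For $\alpha\in\R$, let $\cC_{p,\alpha}$ be the image under $z=pe^t$ of the broken line
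\begin{equation*}
-\infty+\ii\alpha\ \longrightarrow\ \ii\alpha\ \longrightarrow\ -\ii\alpha\ \longrightarrow\ +\infty-\ii\alpha .
\end{equation*}
This path goes radially from $0$ to $S^1$, follows $S^1$ from the argument $\arg p+\alpha$ to the argument $\arg p-\alpha$, possibly winding several times, and leaves radially for $\infty$. Choose $\alpha$ with $|\alpha-\arg x|<\pi/2$ and define
\begin{equation}\label{eq:ds}
\langle ds_p(\zeta),\hat X\rangle=\frac{\zeta^{1/2}}{2\pi\ii}\int_{\cC_{p,\alpha}}\Omega_{\hat X},
\qquad
\langle dy_\sigma(\zeta),\hat X\rangle=\frac{\zeta^{1/2}}{2\pi\ii}\oint_{S^1}\Omega_{\hat X}.
\end{equation}
The second functional is the integral solution of~\cite[\S6.1]{CH22}.

In the coordinate $t$ the integrand $e^{\zeta v-2x\cosh t}f_{\hat X}(pe^t)$ is entire. At $t=\pm(r-\ii\alpha)$ with $r\to+\infty$ it is $O\big(\exp(dr-e^r\operatorname{Re}(xe^{-\ii\alpha}))\big)$ for some constant $d$, locally uniformly in the parameters, and $\operatorname{Re}(xe^{-\ii\alpha})>0$. The first integral therefore converges, may be differentiated under the integral sign, and by Cauchy's theorem does not depend on the choice of $\alpha$. Hence $ds_p(\zeta)$ is holomorphic on the whole universal cover of $\C^*$, and real analytic in $\arg p$.

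\begin{proposition}\label{prop:sol}
Each $ds_p(\zeta)$ is a weak solution of the Dubrovin equation.
\end{proposition}

\begin{proof}
Write $f_{\hat X}=A+B$ with $A=aX+X_{\geq1}+X_v$ and $B=qX_u/z$. Since $(X/z)_{\geq1}+X_1=X_{\geq1}/z$, formulas~\eqref{eq:UV} and~\eqref{eq:f} give $f_{\cU\hat X}=vf_{\hat X}+2(q/z)A+2azB$ and $f_{\cV\hat X}=-\frac12f_{\hat X}+zA'+B$. As $z\lambda_\sigma'=az-q/z$ and $zB'=-B$, this means
\begin{equation}\label{eq:key}
\lambda_\sigma f_{\hat X}-f_{\cU\hat X}=z\lambda_\sigma'\,(A-B),\qquad
\tfrac12f_{\hat X}+f_{\cV\hat X}=z\,(A-B)' .
\end{equation}
Consequently
\begin{equation*}
\partial_\zeta\langle ds_p,\hat X\rangle-\big\langle ds_p,(\cU-\zeta^{-1}\cV)\hat X\big\rangle
=\frac{\zeta^{-1/2}}{2\pi\ii}\int_{\cC_{p,\alpha}}d\big(e^{\zeta\lambda_\sigma}(A-B)\big),
\end{equation*}
and $e^{\zeta\lambda_\sigma}(A-B)$ tends to zero at both ends of the path.
\end{proof}

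The first identity in~\eqref{eq:key} is the form that \cite[Lemma 3.7]{CH22} takes at a special point; that lemma is used there in the same way for $dy_\sigma$.

\subsection{Monodromy}

\begin{proposition}\label{prop:mon}
For all $p$ and $\zeta$ we have
\begin{align}
ds_{e^{\pm\pi\ii}p}(\zeta)&=ds_p(\zeta)\pm dy_\sigma(\zeta),\label{eq:half}\\
ds_p(e^{\pm2\pi\ii}\zeta)&=ds_p(\zeta)-2\,ds_{e^{\mp\pi\ii}p}(\zeta).\label{eq:mon}
\end{align}
\end{proposition}

\begin{proof}
Neither substitution changes $\Omega_{\hat X}$, so it suffices to follow the path and the factor $\zeta^{1/2}$.

When $p$ becomes $e^{\pm\pi\ii}p$, by~\eqref{eq:x} we may replace $\alpha$ by $\alpha\mp\pi$. The initial argument $\arg p+\alpha$ of the arc stays the same, and the final argument $\arg p-\alpha$ changes by $\pm2\pi$. The two rays are thus unchanged and the arc gains $\pm1$ full turn. This is~\eqref{eq:half}.

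When $\zeta$ becomes $e^{\pm2\pi\ii}\zeta$, we may replace $\alpha$ by $\alpha\pm2\pi$. The rays are again unchanged, the arc gains $\mp2$ full turns, and $\zeta^{1/2}$ changes sign. Hence
\begin{equation*}
ds_p(e^{\pm2\pi\ii}\zeta)=-\big(ds_p(\zeta)\mp2\,dy_\sigma(\zeta)\big)
=ds_p(\zeta)-2\big(ds_p(\zeta)\mp dy_\sigma(\zeta)\big),
\end{equation*}
and~\eqref{eq:half} turns this into~\eqref{eq:mon}.
\end{proof}

\subsection{Completeness}

The next statement, which recovers \cite[Proposition 7.9]{CH22}, is not needed to prove the main theorem. We include it because it is the reason for regarding the families in that theorem as fundamental solutions.

\begin{proposition}
Fix $\zeta$. If $\langle ds_p(\zeta),\hat X\rangle=0$ for all $\arg p$ in an interval of positive length, then $\hat X=0$.
\end{proposition}

\begin{proof}
By analyticity the pairing vanishes for every $p$, so $\oint\Omega_{\hat X}=0$ whenever $|a|=|q|$, by~\eqref{eq:half}. Integrating the term $aX$ by parts, we get
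\begin{equation*}
\oint_{S^1}e^{\zeta az}e^{\zeta q/z}R(z)\frac{dz}{z}=0,\qquad
R=\zeta\Big(X_{\geq1}+X_v+\frac qzX_u\Big)-X'+\frac Xz+\frac{\zeta qX}{z^2}.
\end{equation*}
The integral is entire in $a$, so all its Taylor coefficients vanish. Thus $e^{\zeta q/z}R(z)$ is holomorphic at $z=0$, which forces the Laurent polynomial $R$ to be zero.

Suppose $X\neq0$. If its highest exponent $m$ is positive, then $R$ contains the term $\zeta X_mz^m$. Otherwise its lowest exponent $n$ is at most $0$, and $R$ contains the term $\zeta qX_nz^{n-2}$. Both are impossible, so $X=0$, and then $R=0$ gives $X_v=X_u=0$.
\end{proof}

\section{Borel resummation and asymptotics}
\label{sec:borel}

In this section, we show that the functionals $ds_p$ of~\eqref{eq:ds} are the ones so denoted in~\cite{CH22}.

The Borel transform of a series $\sum_kb_kx^{-k}$ is $G(\chi)=\sum_kb_k\chi^k/k!$, and its Borel sum in the direction $\beta$ is $x\int_0^{e^{\ii\beta}\infty}e^{-x\chi}G(\chi)\,d\chi$. An exponential prefactor is carried along unchanged. Since $x$ is a constant multiple of $\zeta$, rescaling $\chi$ shows that this is also the Borel sum with respect to $\zeta$ in the direction $\theta_0+\beta$. In~\cite[\S7.4]{CH22}, $ds_p$ is defined as the analytic continuation of these sums of $dy_p^{\mathrm{formal}}$, for $|\beta|<\pi$.

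\begin{proposition}\label{prop:asym}
For $|\beta|<\pi$ and $|\arg x+\beta|<\pi/2$, the functional $ds_p(\zeta)$ is the Borel sum of $dy_p^{\mathrm{formal}}(\zeta)$ in the direction $\beta$. Moreover,
\begin{equation}\label{eq:asym}
ds_p(\zeta)\sim dy_p^{\mathrm{formal}}(\zeta),\qquad|\zeta|\to\infty,\quad|\arg x|<\frac{3\pi}{2},
\end{equation}
uniformly on closed subsectors.
\end{proposition}

\begin{proof}
Put $z=pe^t$ and $s=2\sinh(t/2)$, so that $(\lambda_\sigma-u_p)^{1/2}=cs$ and $\zeta\lambda_\sigma=\zeta u_p-xs^2$. With the principal root $\rho=(1+s^2/4)^{1/2}$ we have $(z/p)^{\pm1}=(\rho\pm s/2)^2$ and $dz/z=ds/\rho$. Therefore
\begin{equation*}
f_{\hat X}(z)\frac{dz}{z}=g(s)\,ds,\qquad\text{where $\rho g$ is a polynomial in $s$ and $\rho$.}
\end{equation*}
In particular, $g$ is holomorphic where $s^2\notin(-\infty,-4]$. For $0<\delta<\pi/2$, let $W_\delta$ be the closed sector $|\arg\chi|\leq\pi-\delta$, vertex included. When $s^2\in W_\delta$ we have $|\rho|^2\geq\sin\delta$, so $g$ has polynomial growth there.

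Let $g(s)=\sum_ng_ns^n$ near $0$. In the coordinate $s$, the residue in~\eqref{eq:formal} is $c^{-2k-1}g_{2k}$. By~\eqref{eq:c} and $\Gamma(\frac12-k)\Gamma(\frac12+k)=(-1)^k\pi$, we obtain
\begin{equation}\label{eq:series}
\langle dy_p^{\mathrm{formal}},\hat X\rangle=\frac{e^{\zeta u_p}}{2\pi c}\sum_{k\geq0}b_kx^{-k},\qquad b_k=\Gamma(k+\tfrac12)\,g_{2k}.
\end{equation}
The Borel transform of $\sum_kb_kx^{-k}$ is
\begin{equation*}
G(\chi)=\frac{1}{2\sqrt\pi}\int_0^{2\pi}g(\sqrt\chi\cos\phi)\,d\phi ,
\end{equation*}
because $\int_0^{2\pi}\cos^{2k}\phi\,d\phi=2\sqrt\pi\,\Gamma(k+\frac12)/k!$ and odd powers integrate to zero. This formula shows that $G$ is holomorphic on $\C\setminus(-\infty,-4]$ and has polynomial growth on every $W_\delta$.

Now let $\arg x=0$ and take $\alpha=0$ in~\eqref{eq:ds}, so that $s$ runs over $\R$. We use~\eqref{eq:c}, multiply by $1=\sqrt{x/\pi}\int_\R e^{-xy^2}dy$, and pass to the polar coordinates $(s,y)=\sqrt\chi\,(\cos\phi,\sin\phi)$:
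\begin{equation}\label{eq:polar}
\begin{split}
2\pi c\,e^{-\zeta u_p}\langle ds_p,\hat X\rangle
&=\sqrt x\int_\R e^{-xs^2}g(s)\,ds\\
&=\frac{x}{\sqrt\pi}\iint_{\R^2}e^{-x(s^2+y^2)}g(s)\,ds\,dy
=x\int_0^\infty e^{-x\chi}G(\chi)\,d\chi .
\end{split}
\end{equation}
By Cauchy's theorem and the growth of $G$, rotating the ray of integration continues the last integral analytically. So the two ends of~\eqref{eq:polar} remain equal, with the ray $e^{\ii\beta}\R_+$, whenever $|\beta|<\pi$ and $|\arg x+\beta|<\pi/2$. This proves the first assertion.

Finally, let $|\arg x|\leq3\pi/2-2\delta$, and choose $|\beta|\leq\pi-\delta$ with $|\arg x+\beta|\leq\pi/2-\delta$. For every sufficiently large $N$, holomorphy at $0$ and polynomial growth give $|G(\chi)-\sum_{k<N}b_k\chi^k/k!|\leq C_{N,\delta}|\chi|^N$ on all of $W_\delta$. Hence the left-hand side of~\eqref{eq:polar} differs from $\sum_{k<N}b_kx^{-k}$ by at most
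\begin{equation*}
C_{N,\delta}\,|x|\int_0^\infty e^{-|x|r\sin\delta}\,r^N\,dr=O(|x|^{-N}).
\end{equation*}
In view of~\eqref{eq:series}, this is~\eqref{eq:asym}.
\end{proof}

\begin{remark}
As a check on the normalization, write $f_{\hat X}=\sum_mf_mz^m$. The integral representation $K_m(2x)=\frac12\int_\R e^{-2x\cosh t+mt}dt$, valid for $x>0$, turns~\eqref{eq:ds} into
\begin{equation*}
\langle ds_p(\zeta),\hat X\rangle=\frac{\zeta^{1/2}e^{\zeta v}}{\pi\ii}\sum_mf_m\,p^mK_m(2x),
\end{equation*}
which agrees with the four explicit formulas in~\cite[\S7.4]{CH22}. We make no use of this expression.
\end{remark}

\section{Stokes phenomenon}
\label{sec:stokes}

In this section, we deduce the main theorem. Fix $\theta\in\R$ and, for $\epsilon\geq0$, consider the sectors
\begin{equation*}
\Pi^\epsilon_{\mathrm{right}}=\{\theta-\pi-\epsilon<\arg\zeta<\theta+\epsilon\},\qquad
\Pi^\epsilon_{\mathrm{left}}=\{\theta-\epsilon<\arg\zeta<\theta+\pi+\epsilon\}.
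\end{equation*}
For small $\epsilon>0$ their images in $\C^*$ overlap in a sector $\Pi_+^\epsilon$ around the direction $\theta$ and a sector $\Pi_-^\epsilon$ around the opposite direction. On $\Pi_+^\epsilon$ the two determinations of the argument agree. A point of $\Pi_-^\epsilon$ represented by $\zeta$ in the left sector is represented by $e^{-2\pi\ii}\zeta$ in the right one. The Stokes matrices therefore compare $\YL(\zeta)$ with $\YR(\zeta)$ on $\Pi_+^\epsilon$, and with $\YR(e^{-2\pi\ii}\zeta)$ on $\Pi_-^\epsilon$. This shift is implicit in~\cite{CH22}; we write it out, and the relations then hold for all $\zeta$.

\subsection{Stokes matrices for pairs of solutions}

We abbreviate $e^{-\pi\ii}p$ to $-p$ and set
\begin{equation*}
\YR(\zeta)=\big(ds_p(\zeta),\ ds_{-p}(\zeta)\big),\qquad
\YL(\zeta)=\big(ds_p(\zeta),\ ds_{-p}(e^{-2\pi\ii}\zeta)\big).
\end{equation*}

\begin{theorem}[{\cite[Theorem 7.10]{CH22}}]\label{thm:pairs}
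Let $\epsilon\geq0$ and $|\theta+\theta_0|+\epsilon\leq\pi/2$. The entries of $\YR$ and $\YL$ are weak solutions of the Dubrovin equation, and
\begin{equation*}
Y_{\mathrm{right/left}}(\zeta)\sim\big(dy_p^{\mathrm{formal}}(\zeta),\ dy_{-p}^{\mathrm{formal}}(\zeta)\big),
\qquad|\zeta|\to\infty,\quad\zeta\in\Pi^\epsilon_{\mathrm{right/left}}.
\end{equation*}
Furthermore, $\YL(\zeta)=\YR(\zeta)S_+$ and $\YL(\zeta)=\YR(e^{-2\pi\ii}\zeta)S_-$, where
\begin{equation*}
S_+=\begin{pmatrix}1&-2\\0&1\end{pmatrix},\qquad S_-=\begin{pmatrix}1&0\\-2&1\end{pmatrix}.
\end{equation*}
\end{theorem}

\begin{proof}
Equation~\eqref{eq:dub} and the series~\eqref{eq:formal} are unchanged by $\zeta\mapsto e^{-2\pi\ii}\zeta$. In particular, all four entries are solutions by Proposition~\ref{prop:sol}.

For the two entries of $\YR$, the argument of the variable~\eqref{eq:x} is $\arg\zeta+\theta_0$ and $\arg\zeta+\theta_0+\pi$. For those of $\YL$ it is $\arg\zeta+\theta_0$ and $\arg\zeta+\theta_0-\pi$. On the respective sectors, each of these differs from $\theta+\theta_0$ by less than $\pi+\epsilon$, and so has modulus less than $3\pi/2$. The asymptotics follow from~\eqref{eq:asym}.

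The relation with $S_+$ is~\eqref{eq:mon} with the lower signs, applied at $(-p,\zeta)$. The relation with $S_-$ is~\eqref{eq:mon} with the upper signs, applied at $(p,e^{-2\pi\ii}\zeta)$.
\end{proof}

\subsection{Stokes matrices for the whole families}

Let $p$ range over the union of the two half-circles
\begin{equation*}
J_1=\Big\{-\frac\pi2\leq\arg p-\arg q-\theta<\frac\pi2\Big\},\qquad
J_2=\Big\{\frac\pi2\leq\arg p-\arg q-\theta<\frac{3\pi}2\Big\},
\end{equation*}
and define the families
\begin{equation*}
\big(\YR(\zeta)\big)_p=ds_p(\zeta),\qquad
\big(\YL(\zeta)\big)_p=\begin{cases}ds_p(e^{-2\pi\ii}\zeta),&p\in J_1,\\ ds_p(\zeta),&p\in J_2.\end{cases}
\end{equation*}
These are the families of~\cite[\S7.6]{CH22}, except that we also define $\YL$ at the initial points of $J_1$ and $J_2$.

\begin{theorem}[{\cite[Theorem 7.11]{CH22}}]
For every $\theta\in\R$, the families $\YR$ and $\YL$ consist of weak solutions of the Dubrovin equation, and
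\begin{equation*}
\big(Y_{\mathrm{right/left}}(\zeta)\big)_p\sim dy_p^{\mathrm{formal}}(\zeta)
\end{equation*}
as $|\zeta|\to\infty$ in the half-planes $\Pi^0_{\mathrm{right/left}}$. The Stokes relations on $\Pi_+^\epsilon$ and on $\Pi_-^\epsilon$ are, respectively,
\begin{align*}
\big(\YL(\zeta)\big)_p&=\big(\YR(\zeta)\big)_p
-2\begin{cases}\big(\YR(\zeta)\big)_{e^{\pi\ii}p},&p\in J_1,\\0,&p\in J_2,\end{cases}\\
\big(\YL(\zeta)\big)_p&=\big(\YR(e^{-2\pi\ii}\zeta)\big)_p
-2\begin{cases}0,&p\in J_1,\\\big(\YR(e^{-2\pi\ii}\zeta)\big)_{e^{-\pi\ii}p},&p\in J_2.\end{cases}
\end{align*}
\end{theorem}

\begin{proof}
The index set is the disjoint union of the pairs $\{p,e^{-\pi\ii}p\}$ with $p\in J_2$. For such $p$, the number $\theta+\theta_0=\pi-(\arg p-\arg q-\theta)$ lies in $(-\pi/2,\pi/2]$. The components of the two families indexed by $p$ and $e^{-\pi\ii}p$ are exactly the pairs of Theorem~\ref{thm:pairs}. That theorem with $\epsilon=0$ gives the asymptotics in the half-planes, and it gives both relations for all $\zeta$.
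\end{proof}

\begin{remark}
The two Stokes operators act on each pair $\{p,e^{-\pi\ii}p\}$ by the blocks $S_+$ and $S_-$. They are therefore transposes of each other, as noted in terms of kernels in~\cite[Remark 7.12]{CH22}.
\end{remark}

\begin{thebibliography}{MWZ20}

\bibitem[CDM11]{CDM11}
G.~Carlet, B.~Dubrovin and L.~Ph.~Mertens, \emph{Infinite-dimensional Frobenius manifolds for $2+1$ integrable systems}, Math. Ann. \textbf{349} (2011), 75--115.

\bibitem[CH22]{CH22}
G.~Carlet and F.~Hern\'andez Iglesias, \emph{Infinite-dimensional Dubrovin--Frobenius manifolds and the Stokes phenomenon}, arXiv:2203.13142.

\bibitem[CM15]{CM15}
G.~Carlet and L.~Ph.~Mertens, \emph{Principal hierarchies of infinite-dimensional Frobenius manifolds: the extended 2D Toda lattice}, Adv. Math. \textbf{278} (2015), 137--181.

\bibitem[Dub96]{Dub96}
B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Integrable systems and quantum groups, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

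\bibitem[Dub99]{Dub99}
B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, The Painlev\'e property, CRM Ser. Math. Phys., Springer, 1999, 287--412.

\bibitem[FF25]{FF25}
V.~Fantini and A.~Fenyes, \emph{The regularity of ODEs and thimble integrals with respect to Borel summation}, SIGMA \textbf{21} (2025), 101.

\bibitem[Guz99]{Guz99}
D.~Guzzetti, \emph{Stokes matrices and monodromy of the quantum cohomology of projective spaces}, Comm. Math. Phys. \textbf{207} (1999), 341--383.

\bibitem[IT13]{IT13}
K.~Iwaki and A.~Takahashi, \emph{Stokes matrices for the quantum cohomologies of orbifold projective lines}, arXiv:1305.5775.

\bibitem[MWZ20]{MWZ20}
S.~Ma, C.-Z.~Wu and D.~Zuo, \emph{Infinite-dimensional Frobenius manifolds underlying the universal Whitham hierarchy}, arXiv:2005.05204.

\bibitem[Pha83]{Pha83}
F.~Pham, \emph{Vanishing homologies and the $n$ variable saddlepoint method}, Singularities, Part 2, Proc. Sympos. Pure Math. 40, Amer. Math. Soc., 1983, 319--333.

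\bibitem[Ued05]{Ued05}
K.~Ueda, \emph{Stokes matrices for the quantum cohomologies of Grassmannians}, arXiv:math/0503355.

\bibitem[Wat44]{Wat44}
G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[WZ14]{WZ14}
C.-Z.~Wu and D.~Zuo, \emph{Infinite-dimensional Frobenius manifolds underlying the Toda lattice hierarchy}, Adv. Math. \textbf{255} (2014), 487--524.

\bibitem[Zha26]{Zha26}
Y.~Zhang, \emph{Zero-SNR analyticity of the scalar MMSE is equivalent to Gaussianity}, arXiv:2609.15048.

\end{thebibliography}

\end{document}
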